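\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\sh}[1]{\langle #1\rangle}

\begin{document}

\title[Verma modules over $E(3,8)$ and $E(5,10)$]
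{Homology and composition series of Verma modules over exceptional Lie superalgebras $E(3,8)$ and $E(5,10)$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homology of the complexes of generalized Verma modules over $E(3,8)$ and $E(5,10)$ is computed. This yields composition series of all generalized Verma modules over these Lie superalgebras and the characters of all their irreducible quotients.
\end{abstract}
\maketitle

\section{Introduction.}

Kac and Rudakov arranged the degenerate generalized Verma modules over $E(3,6)$ in complexes and computed the homology of these complexes \cite{KR1}. In \cite{KR2} they began the same program for $E(3,8)$ and $E(5,10)$. Its first half, the classification of degenerate modules and of morphisms between them, has been completed by Cantarini, Caselli and Kac: for $E(5,10)$ in \cite{CCK1}, following \cite{R} and \cite{CC}, and for $E(3,8)$ very recently in \cite{CCK2}. A list of morphisms, however, gives neither the homology nor the composition factors. Here we find both, for the two superalgebras and for all highest weights. (For $K'_4$, and for two quadrants of $CK_6$, the homology was computed by Bagnoli \cite{B1}, \cite{B2}.)

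For $E(5,10)$ we prove that all exceptional de Rham complexes of \cite{CCK1} that contain a morphism of degree $4$ or $7$ are exact, and we compute the homology of the others (Theorem~\ref{th:hom}). We then give a composition series of every degenerate module (Theorem~\ref{th:JH}). The length is at most $7$, and some factors do not come from any morphism. Every irreducible character is given by a Weyl type formula, with an explicit correction for two series of weights and seven further weights (Theorem~\ref{th:ch}).

The corresponding results for $E(3,8)$ are Theorem~\ref{th:38} and Corollary~\ref{cor:38}. Our answers correct two statements announced in \cite{KR2}. The homology for $E(3,8)$ differs from that in Theorem~4.5 there, and the conclusion of Theorem~5.4(b) there holds only for the $E(5,10)$-modules of length two.

The main observation is that each complex is the cohomology of an exact complex of sheaves of $L$-modules, on $\PP^2\times\PP^1$ for $L=E(3,8)$ and on the Grassmannian $Gr(2,5)$ for $L=E(5,10)$. The quadrants in the figures of \cite{KR2} correspond to the degrees in which a homogeneous bundle can have cohomology. The morphisms that join the quadrants are higher differentials of a spectral sequence. In particular, the $E(5,10)$-morphisms of degrees $7$ and $11$, discovered in \cite{CCK1}, are obtained without a computer.

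This construction is modelled on Tate resolutions over an exterior algebra \cite{BGG}, \cite{EFS}. Sheaves on the variety of odd elements of square zero are familiar from the pure spinor formalism \cite{ESW}. In that language Cederwall \cite{Ce} (see also \cite{SW}) found the cohomology of the duals of the two complexes called $\cA_0$ and $\cA_1$ below; we include proofs for these as well. The computer-assisted classifications of \cite{CCK2} and \cite{CCK1} are quoted as Theorems~\ref{th:CCK38} and~\ref{th:CCK510}. Theorem~\ref{th:hom} does not depend on them.

\section{Vector bundles and complexes of generalized Verma modules.}

Let $L=\oplus_j\fg_j$ be a Lie superalgebra with a consistent $\ZZ$-gradation of finite depth, with $\dim\fg_j<\infty$ and $\fg_0$ reductive. Put $L_\pm=\oplus_{j>0}\fg_{\pm j}$ and $U=U(L_-)$. For any $\fg_0$-module $F$, with $L_+$ acting by zero, put
\[
M(F)=U(L)\otimes_{U(\fg_0+L_+)}F=U\otimes F .
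\]
The functor $M$ is exact. We grade $M(F)$ by giving $F$ degree $0$ and $\fg_{-j}$ degree $j$. All submodules are graded, and $N\sh d$ is the module $N$ with degrees raised by $d$. A \emph{morphism of degree $d$} is a linear map that commutes with $L$ and raises degrees by $d$. We write $P(N)=\sum_d t^d\dim N_d$ and $\ch N=\sum_d t^d\ch N_d$, where characters are taken with respect to $[\fg_0,\fg_0]$.

When $F$ is finite-dimensional and irreducible, $M(F)$ is a \emph{generalized Verma module}. It has a unique maximal submodule, with quotient $I(F)$, and it is \emph{degenerate} if $M(F)\ne I(F)$. The only vectors of $I(F)$ killed by $L_+$ are those of $F$, so $I(F)$ remains irreducible when the grading is forgotten.

\begin{Lemma}\label{lem:irr}
Let $\varphi:M(F)\to M(F')$ be a non-zero morphism of degree $d$ between generalized Verma modules. If no generalized Verma module has a non-zero morphism of degree $>d$ to $M(F')$, then $\im\varphi\simeq I(F)\sh d$.
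\end{Lemma}

\begin{proof}
The lowest component of a non-zero proper submodule of $\im\varphi$ would have degree $>d$ and be killed by $L_+$. An irreducible $\fg_0$-submodule of it would give a morphism of degree $>d$.
\end{proof}

Let $X\subset\PP(\fg_{-1})$ be a smooth irreducible $\fg_0$-stable projective variety of dimension $\ell\ge1$, such that $[Q,Q]=0$ whenever $\CC Q\in X$. Let $d_\alpha$ be a basis of $\fg_{-1}$. We view the dual basis $\theta_\alpha$ as sections of $\cO(1)$. Let $\cE$ be a vector bundle on $X$ such that $\fg_0$ acts on its local sections, subject to the Leibniz rule. We call $\cE$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_\alpha[\omega,d_\alpha]\cdot(\theta_\alpha s)=0
\end{equation}
for all $\omega\in\fg_1$, all $n\in\ZZ$ and all local sections $s$ of $\cE(n)$.

\begin{Proposition}\label{prop:ss}
If $\cE$ is admissible, there is a spectral sequence of $L$-modules with
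\[
E_1^{n,i}=M\bigl(H^i(X,\cE(n))\bigr),\qquad E_\infty=0 .
\]
Its differential $\delta_r:E_r^{n,i}\to E_r^{n+r,i-r+1}$ has degree $r$, and $\delta_1$ is given by
\begin{equation}\label{eq:nabla}
\nabla(u\otimes s)=\sum_\alpha ud_\alpha\otimes\theta_\alpha s .
\end{equation}
\end{Proposition}

\begin{proof}
Let $W\subset X$ be open and $s\in\Gamma(W,\cE(n))$. The vector $\sum d_\alpha\otimes\theta_\alpha s$ depends $\fg_0$-equivariantly on $s$. It is killed by $\fg_1$ because of \eqref{eq:adm}, and by $\fg_j$, $j\ge2$, for reasons of degree. Hence \eqref{eq:nabla} defines morphisms
\[
\nabla:M(\Gamma(W,\cE(n)))\to M(\Gamma(W,\cE(n+1))),
\]
and they commute with restriction to smaller open sets.

Suppose that $W$ is affine and that some $\theta_\beta$ has no zeros on $W$. Put $R=\cO(W)$ and identify all $\cE(n)|_W$ by means of $\theta_\beta$. The sequence of maps $\nabla$ is then obtained by applying $\otimes_R\Gamma(W,\cE)$ to
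\begin{equation}\label{eq:local}
\cdots\to U\otimes R\to U\otimes R\to U\otimes R\to\cdots,
\end{equation}
where each arrow is right multiplication by $Q=\sum d_\alpha\otimes\theta_\alpha/\theta_\beta$. We have $Q^2=\frac12[Q,Q]=0$. The coefficient of $d_\beta$ in $Q$ is $1$, so $Q$ can be taken as the last element of a homogeneous $R$-basis of $L_-\otimes R$. By the PBW theorem, $U\otimes R$ is a free right module over $R[Q]/(Q^2)$. Thus \eqref{eq:local} is split exact over $R$, and the sequence of maps $\nabla$ is exact.

Let $\check C^\bullet$ be the alternating \v Cech complex of the affine cover of $X$ by the sets $\theta_\beta\neq0$. The double complex $M(\check C^i(\cE(n)))$ of $L$-modules has finitely many non-zero rows $i=\mathrm{const}$, and each row is exact. So its total complex is exact. Taking \v Cech cohomology first, we get the required spectral sequence. The differential $\delta_r$ has degree $r$ because $\nabla$ has degree $1$ and the \v Cech differential has degree $0$.
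\end{proof}

\begin{Corollary}\label{cor:ss}
Let $\cE$ be admissible.

(a) Suppose that for each $k\in\ZZ$ there is exactly one non-zero term $T^k=E_1^{n_k,k-n_k}$ of total degree $k$, and that $n_k<n_{k+1}$. Then there is an exact sequence $\cdots\to T^k\to T^{k+1}\to\cdots$ of non-zero morphisms of degrees $n_{k+1}-n_k$.

(b) Suppose that the non-zero terms of $E_1$ lie in the rows $i=\ell$ and $i=0$, the former having smaller $n$ than the latter. Then $E_2^{n+\ell+1,0}\simeq E_2^{n,\ell}\sh{\ell+1}$ for all $n$, and $\delta_1\neq0$ whenever its source and target are non-zero.
\end{Corollary}

\begin{proof}
(a) The only differential that can leave the place of $T^k$, or enter that of $T^{k+1}$, is $\delta_r$ with $r=n_{k+1}-n_k$. Hence it maps a quotient of $T^k$ to a submodule of $T^{k+1}$. The resulting morphisms $T^k\to T^{k+1}$ form a complex with homology $E_\infty=0$. If one of them vanished, the preceding one would be surjective, which is impossible as its degree is positive.

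(b) The only possible differential after $\delta_1$ is $\delta_{\ell+1}$, so it is an isomorphism. Multiplication by a non-zero section of $\cO(1)$ is injective on $H^0$ and surjective on $H^\ell$, which gives the last claim.
\end{proof}

Let $F=H^i(X,\cE(n))\ne0$. We denote by $J(F)$ the image of the arrow leaving $M(F)$, graded as a quotient of $M(F)$; in case (b) this arrow is $\delta_1$. Put
\begin{equation}\label{eq:K}
K(F)=\ch U\cdot\sum_{k\ge0}\sum_j(-1)^{i+j}(-t)^k\ch H^j(X,\cE(n-k)).
\end{equation}
Taking the Euler characteristic in each degree, we get $K(F)=\ch J(F)$ in case (a). In case (b) we get
\begin{equation}\label{eq:euler}
K(F)=\ch J(F)+\sum_{k\ge0}\sum_{j}(-1)^{i+j}(-t)^k\ch E_2^{n-k,j}.
\end{equation}
Two terms matched by $\delta_{\ell+1}$ cancel if both occur in this sum.

\section{Lie superalgebras $E(3,8)$ and $E(5,10)$ and ranks of their modules.}

We work with the direct sums of the graded components of these superalgebras. Both are simple, and in both $\fg_{-1}$ generates $L_-$.

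The even part of $E(5,10)$ consists of the divergence-free polynomial vector fields in $x_1,\dots,x_5$, and its odd part of the closed polynomial $2$-forms \cite{K}. Vector fields act on forms by Lie derivative. The bracket of two forms $\omega,\omega'$ is the vector field whose contraction with $dx_1\wedge\dots\wedge dx_5$ is $\omega\wedge\omega'$. Let $V=\langle x_1,\dots,x_5\rangle$, and let $F(a,b,c,d)$ be the irreducible $\fsl_5$-module with highest weight $(a,b,c,d)$, so that $V=F(1,0,0,0)$. Then
\[
\fg_{-2}=V^*,\qquad\fg_{-1}=\Lambda^2V,\qquad\fg_0=\fsl(V),\qquad\fg_1\simeq F(1,1,0,0).
\]
The first two spaces are spanned by the $\partial_i$ and by the $d_{ij}=dx_i\wedge dx_j$.

For the construction of $E(3,8)$ we refer to \cite[\S2]{CCK2}, since the one recalled in \cite{KR2} omits a summand of the even part. We need the following facts. One has $\fg_0=\fsl_3\oplus\fsl_2\oplus\CC Y$, where $Y$ is normalized as in \cite{KR2} to act on $\fg_j$ by $j/3$. The depth is $3$, and
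\[
\fg_{-1}=\CC^3\otimes\CC^2=\langle d_i^\pm\rangle,\qquad
\fg_{-2}=\CC^{3*}=\langle\partial_i\rangle,\qquad
\fg_{-3}=\CC^2=\langle d^\pm\rangle,
\]
with $[d_i^+,d_j^+]=[d_i^-,d_j^-]=0$ and $[d_i^+,d_j^-]=\sum_k\epsilon_{ijk}\partial_k$. Finally, the element $\eta=x_1\otimes f\in\fg_2$, where $f$ is the lowering operator of $\fsl_2$, satisfies $[\eta,d^+]=d_1^-$ and $[\eta,d^-]=0$.

In both cases a subquotient $N$ of a generalized Verma module is finitely generated over the polynomial ring $S(\fg_{-2})$. Let $\kk$ be the field of fractions of this ring, let $N_\kk=\kk\otimes_{S(\fg_{-2})}N$, and put $\rk N=\dim_\kk N_\kk$. The rank is additive, and it is the value at $t=1$ of the polynomial $(1-t^2)^{\dim\fg_{-2}}P(N)$.

\begin{Lemma}\label{lem:rank}
(a) If $\rk N=0$, then $N$ is finite-dimensional and $L$ acts on it trivially.

(b) If $L=E(5,10)$, then $\rk N$ is divisible by $8$.

(c) Let $L=E(3,8)$, and let $N$ be the image of a non-zero morphism $\varphi:M(F)\to M(F')$ of generalized Verma modules. If $F$ and $F'$ have $\fsl_2$-highest weights $r$ and $r'$, then $\rk N\ge16\max(r,r')$.
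\end{Lemma}

\begin{proof}
(a) The annihilator of $N$ in $S(\fg_{-2})$ is a non-zero graded $\fg_0$-stable ideal. The $\fg_0$-modules $S^k(\fg_{-2})$ are irreducible, so it contains one of them, and $\dim N<\infty$. Since $L$ is simple and infinite-dimensional, it acts trivially.

(b) The $d_{ij}$ with $i,j\le4$ generate over $\kk$ the Clifford algebra of a split non-degenerate form in six variables. This algebra of $8\times8$ matrices acts on $N_\kk$.

(c) We first show that $N'=d^+d^-N$ is non-zero. Otherwise $N$ is killed by $[\eta,d^+d^-]=d_1^-d^-$, and hence by $[d_2^+,d_1^-d^-]=-\partial_3d^-$. As $\partial_3$ is injective on $M(F')$, we get $d^-N=0$. By simplicity $LN=0$, contradicting the injectivity of $\partial_3$.

The space $N_\kk$ is a module over the exterior algebra on $d^+,d^-$, so $\rk N\ge4\rk N'$. Let $\bar U=U/\fg_{-3}U$; in this algebra $\fg_{-2}$ is central. Then $N'$ is an $\fsl_2$-stable $\bar U$-submodule of $d^+d^-M(F')\simeq\bar U\otimes F'$. The elements $\xi^\pm=\sum_i\partial_id_i^\pm$ supercommute with $\bar U$. Therefore $\bar U_\kk=\Lambda(\xi^+,\xi^-)\otimes Cl$, where $Cl$ is the Clifford algebra generated over $\kk$ by $d_1^\pm,d_2^\pm$. We have $Cl\simeq\End\Sigma$ equivariantly, where the spin module $\Sigma$ has $\fsl_2$-weights $1,0,0,-1$. Hence $N'_\kk\simeq\Sigma\otimes G$ for an $\fsl_2$-module $G$ over $\kk$, and it remains to show that $\dim G\ge\max(r,r')$.

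The $\bar U$-module $N'$ is generated by $d^+d^-\varphi(F)$, so it contains the weight $r$. Thus $G$ has a weight $\ge r-1$, and $\dim G\ge r$. Next, the common kernel of $\xi^+$ and $\xi^-$ in $N'_\kk$ is non-zero, is stable under $Cl$ and $\fsl_2$, and lies in
\[
\xi^+\xi^-Cl\otimes F'\simeq\Sigma\otimes(\Sigma^*\otimes F').
\]
So $G$ contains an irreducible $\fsl_2$-component of $\Sigma^*\otimes F'$. Each of these has dimension $\ge r'$.
\end{proof}

\section{Homology and composition series for $E(3,8)$.}

Write $F(p,q;r;y)$ for the irreducible $\fg_0$-module with $\fsl_3$-highest weight $(p,q)$ and $\fsl_2$-highest weight $r$, on which $Y=y$. For $p,q,r\ge0$ put
\begin{align*}
A^{p,r}&=F(p,0;r;-\tfrac43p+r),& B^{p,r}&=F(p,0;r;-\tfrac43p-r-2),\\
C^{q,r}&=F(0,q;r;\tfrac43q+r+4),& D^{q,r}&=F(0,q;r;\tfrac43q-r+2).
\end{align*}
We call these symbols \emph{nodes}. The only isomorphism among the modules is $A^{0,1}\simeq D^{0,1}$, and we keep these two as different nodes. The morphisms in Figure~1 of \cite{KR2} are the following, where $F\to F'$ stands for $M(F)\to M(F')$:
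\begin{equation}\label{eq:arrows}
\begin{array}{lll}
\text{degree }1:& A^{p+1,r+1}\to A^{p,r},& B^{p+1,r}\to B^{p,r+1},\\
& C^{q,r+1}\to C^{q+1,r},& D^{q,r}\to D^{q+1,r+1},\\
\text{degree }2:& A^{p+2,0}\to B^{p,0},& C^{q,0}\to D^{q+2,0},\\
\text{degree }3:& A^{0,r+3}\to C^{0,r},& B^{0,r}\to D^{0,r+3},\\
\text{degree }4:& A^{0,2}\to D^{1,0},& A^{1,0}\to D^{0,2}.
\end{array}
\end{equation}

\begin{Theorem}[\cite{CCK2}]\label{th:CCK38}
There are non-zero morphisms
\begin{equation}\label{eq:extra}
\begin{array}{lll}
\text{degree }6:& A^{0,r+2}\to C^{0,r},& B^{0,r}\to D^{0,r+2}\quad(r\ge0),\\
\text{degree }7:& A^{0,1}\to D^{1,0},& A^{1,0}\to D^{0,1}.
\end{array}
\end{equation}
Every morphism of positive degree between generalized Verma modules is a scalar multiple of one in \eqref{eq:arrows} or \eqref{eq:extra}, or of the composite $A^{1,2}\to A^{0,1}\simeq D^{0,1}\to D^{1,2}$.
\end{Theorem}

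The arrows \eqref{eq:arrows} divide the nodes into sequences. Two of them end, at $A^{0,0}$ and $A^{0,1}$, and two begin, at $D^{0,0}$ and $D^{0,1}$; we extend these four by zero. The others are infinite in both directions. Let $H(F)$ denote the homology at the node $F$. In this section the degree can be read off from $Y$, so we omit the shifts.

\begin{Proposition}\label{prop:38}
(a) The sequences that are infinite in both directions are exact.

(b) The other four sequences are complexes. Their homology vanishes except possibly for
\[
H(A^{0,0})\simeq H(D^{1,2}),\qquad H(A^{0,1})\simeq H(D^{1,1}),\qquad H(A^{1,1})\simeq H(D^{0,1}).
\]
\end{Proposition}

\begin{proof}
Let $X=\PP^2\times\PP^1\subset\PP(\fg_{-1})$ be the variety of decomposable tensors. Let $\fsl_3\oplus\fsl_2$ act on $\cO(a,b)$ in the natural way, and let $Y$ act by $\frac43a-b+2$. This is compatible with twisting by $\cO(1)=\cO(1,1)$, where $Y$ acts on the $\theta_\alpha$ by $\frac13$. By the K\"unneth formula, the non-zero cohomology groups of $\cO(a,b)$ are
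\[
\begin{array}{ll}
H^0=D^{a,b}\quad(a\ge0,\ b\ge0),& H^1=C^{a,-b-2}\quad(a\ge0,\ b\le-2),\\[.5ex]
H^2=B^{-a-3,b}\quad(a\le-3,\ b\ge0),\ & H^3=A^{-a-3,-b-2}\quad(a\le-3,\ b\le-2).
\end{array}
\]

Local sections of these bundles are bihomogeneous functions of five coordinates. On them $\fg_0$ acts by differential operators with polynomial coefficients that do not depend on $(a,b)$. So the left side of \eqref{eq:adm} is such an operator applied to $s$. This operator kills all polynomials, because \eqref{eq:nabla} is the morphism $D^{a,b}\to D^{a+1,b+1}$ for all $a,b\ge0$ (\cite[Proposition 4.2]{KR2}, \cite[\S2]{CCK2}). Hence it is zero, and every $\cO(a,b)$ is admissible.

Take $\cE=\cO(c,0)$. The total degrees $n+i$ occupied by the non-zero terms of $E_1$ are:
\[
\begin{array}{c|ccc}
& A& B\text{ or }C& D\\ \hline
c\ge1& \le-c& 1-c,\dots,-1&\ge0\\
c\le-2&\le1& 2,\dots,-c-1&\ge-c
\end{array}
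\]
So Corollary~\ref{cor:ss}(a) applies for $c\ne0,-1$. It gives exact sequences of non-zero morphisms, which are multiples of those in \eqref{eq:arrows} by Theorem~\ref{th:CCK38}. This proves (a).

For $c=0,-1$ Corollary~\ref{cor:ss}(b) gives
\[
H(A^{k,k+1})\simeq H(D^{1-k,1-k}),\qquad H(A^{k,k})\simeq H(D^{1-k,2-k})\qquad(k\in\ZZ),
\]
where a term with a negative index is zero. Finally, $H(D^{0,0})=\{u\in U\mid u\fg_{-1}=0\}$. Such a $u$ satisfies $u\fg_{-2}=0$, so $u=0$ by the PBW theorem.
\end{proof}

If $F'$ is the node preceding $F$, then $M(F)$ has a filtration with quotients $J(F)$, $H(F)$, $J(F')$ (a missing arrow contributes zero). So the next theorem provides a composition series of every degenerate module.

\begin{Theorem}\label{th:38}
(a) The complexes \eqref{eq:arrows} are exact except at six nodes, where
\begin{gather*}
H(A^{0,0})\simeq H(D^{1,2})\simeq\CC,\qquad H(A^{0,1})\simeq H(D^{1,1})\simeq I(A^{0,1}),\\
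H(A^{1,1})\simeq H(D^{0,1})\simeq I(A^{1,0}).
\end{gather*}

(b) For a node $F$ other than $A^{0,0}$ and $A^{0,1}$ one has $J(F)=I(F)$, with the following exceptions, whose composition factors are listed from top to bottom:
\[
\begin{array}{ll}
J(A^{0,r}),\ r=2\text{ or }r\ge4:\quad& I(A^{0,r}),\ I(A^{0,r-1});\\
J(A^{0,3}):& I(A^{0,3}),\ \CC,\ I(A^{0,2});\\
J(B^{0,r}),\ r\ge0:& I(B^{0,r}),\ I(B^{0,r+1});\\
J(A^{1,0}):& I(A^{1,0}),\ I(B^{0,0});\\
J(A^{1,2}):& I(A^{1,2}),\ I(A^{1,0});\\
J(D^{0,1}):& I(A^{0,1}),\ I(A^{1,2}).
\end{array}
\]

(c) $\rk I(A^{0,r})=16r$, \ $\rk I(B^{0,r})=16(r+2)$, \ $\rk I(A^{1,0})=16$.
\end{Theorem}

\begin{proof}
Clearly $H(A^{0,0})=\CC$. Outside the exceptions in (b), $J(F)$ is irreducible by Lemma~\ref{lem:irr} and Theorem~\ref{th:CCK38}. For $r\ge1$ let $Z_r$ be the cokernel of $A^{1,r+1}\to A^{0,r}$. Thus $Z_1=H(A^{0,1})$ and $Z_r=J(A^{0,r})$ for $r\ge2$.

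We begin with ranks. The Euler characteristic of $\cO(-3-k,b-k)$ is $\binom{k+2}2(b+1-k)$, and $P(U)=(1+t)^6(1+t^3)^2(1-t^2)^{-3}$. We have
\[
P(U)\sum_{k\ge0}(-t)^k\binom{k+2}2(b+1-k)=\frac{(b+1+(b+4)t)(1+t)^2(1+t^3)^2}{(1-t^2)^3},
\]
and the numerator equals $16(2b+5)$ at $t=1$. Take $b=-r-2,\ r,\ -1,\ -2$ in turn. By Proposition~\ref{prop:38} and \eqref{eq:K}, \eqref{eq:euler} we obtain
\begin{equation}\label{eq:ranks}
\begin{aligned}
\rk Z_r&=16(2r-1),&\quad \rk J(B^{0,r})&=16(2r+5),\\
\rk J(A^{1,0})&=48,& \rk H(A^{1,1})&=16 .
\end{aligned}
\end{equation}

The morphisms \eqref{eq:extra} have irreducible images by Lemma~\ref{lem:irr}. So Lemma~\ref{lem:rank}(c) shows that the numbers in (c) are lower bounds for the ranks. By Theorem~\ref{th:CCK38}, a morphism \eqref{eq:extra} followed by an arrow \eqref{eq:arrows} is zero. Proposition~\ref{prop:38} therefore gives embeddings
\begin{gather*}
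I(A^{0,r-1})\subset Z_r\ \ (r\ge2),\qquad I(B^{0,r+1})\subset J(B^{0,r}),\qquad I(B^{0,0})\subset J(A^{1,0}),\\
I(A^{1,0})\subset H(D^{0,1})\simeq H(A^{1,1}).
\end{gather*}
In addition, $Z_r$ $(r\ge1)$, $J(B^{0,r})$ and $J(A^{1,0})$ have the quotients $I(A^{0,r})$, $I(B^{0,r})$ and $I(A^{1,0})$. For each module in \eqref{eq:ranks}, the lower bounds for the factors just found add up to its rank. This proves (c), and by Lemma~\ref{lem:rank}(a) any further composition factor is trivial. The eigenvalues of $Y$ on $J(B^{0,r})$, $J(A^{1,0})$ and $H(A^{1,1})$ are negative, so these modules have no trivial factors.

It remains to find the number $\nu_r$ of trivial factors of $Z_r$. Let $h_k$ and $e_k$ be the characters of $S^k\CC^3$ and $\Lambda^k\CC^3$, written in variables $u_1,u_2,u_3$. Let $\chi_r=(z^{r+1}-z^{-r-1})/(z-z^{-1})$ for $r\in\ZZ$. The modules $M(A^{k,r+k})$ form a resolution of $Z_r$, and
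\[
\prod_{i=1}^3(1+tu_iz)(1+tu_iz^{-1})\sum_{k\ge0}(-t)^kh_k\chi_{r+k}=\sum_{k=0}^3t^ke_k\chi_{r-k}.
\]
So $\ch Z_r$ is the right side multiplied by $\ch S(\fg_{-2})\ch\Lambda(\fg_{-3})$. The module $S^j\CC^{3*}\otimes\Lambda^k\CC^3$ has an $\fsl_3$-invariant only for $(j,k)=(0,0),(1,1),(0,3)$. Hence the $\fsl_3$-invariants of $Z_r$ have character
\[
\bigl(\chi_r+t^3(\chi_{r-1}+\chi_{r-3})\bigr)(1+t^3\chi_1+t^6).
\]
Let $\mu(N)=\dim N^{\fg_0}$. Since $Y$ vanishes on $Z_r$ exactly in degree $3r$, we find $\mu(Z_r)=1$ for $r=1,2,3$ and $\mu(Z_r)=0$ for $r\ge4$. With $\mu_r=\mu(I(A^{0,r}))$ we have
\[
\mu(Z_1)=\mu_1+\nu_1,\qquad \mu(Z_r)=\mu_r+\mu_{r-1}+\nu_r\quad(r\ge2).
\]
Now $I(A^{0,1})$ is the coadjoint module, which contains $\fg_0^*$, so $\mu_1\ge1$. The equations for $r=1,2$ give $\nu_1=\nu_2=\mu_2=0$. Those for $r\ge4$ give $\mu_3=0$ and $\nu_r=0$. The equation for $r=3$ then gives $\nu_3=1$. This proves (a) and the first four lines of (b).

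Since $Z_1$ is irreducible, $J(A^{1,2})$ is the maximal submodule of $M(A^{0,1})=M(D^{0,1})$. It therefore contains $H(D^{0,1})\simeq I(A^{1,0})$, and the inclusion is strict. The quotient is the image of the composite $A^{1,2}\to D^{1,2}$, which is irreducible by Lemma~\ref{lem:irr}. This gives the last two lines of (b).
\end{proof}

\begin{Corollary}\label{cor:38}
For every node $F$ other than $A^{0,0}$, $D^{0,0}$, $D^{0,1}$ one has $\ch I(F)=K(F)$, except that
\begin{align*}
\ch I(A^{0,r})&=K(A^{0,r})-t^3\ch I(A^{0,r-1})-\delta_{r,3}\,t^9&&(r\ge2),\\
\ch I(B^{0,r})&=\textstyle\sum_{j\ge0}(-t^3)^jK(B^{0,r+j})&&(r\ge0),\\
\ch I(A^{1,0})&=K(A^{1,0})-t^2\ch I(B^{0,0}),\\
\ch I(A^{1,r})&=K(A^{1,r})-t^{3r}\ch I(A^{1,0})&&(r=1,2).
\end{align*}
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{th:38}. Among these nodes the sum in \eqref{eq:euler} is non-zero only for $A^{0,1}$ and $A^{1,1}$, where it equals $\ch H(F)$.
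\end{proof}

The three omitted nodes give $\CC$, the irreducible module $M(D^{0,0})$, and $I(A^{0,1})$ again.

\section{Homology and composition series for $E(5,10)$.}

We write $M(\lambda)$ and $I(\lambda)$ for $M(F(\lambda))$ and $I(F(\lambda))$. The morphisms $\nabla_A$, $\nabla_B$, $\nabla_C$ of degree $1$ constructed in \cite[\S5]{KR2} are the differentials of the complexes $(m\ge0)$
\begin{align*}
\cA_m:&\quad\cdots\to M(m,2,0,0)\to M(m,1,0,0)\to M(m,0,0,0),\\
\cB_m:&\quad M(0,0,0,m)\to M(0,0,1,m)\to M(0,0,2,m)\to\cdots,\\
\cC_m:&\quad M(m,0,0,0)\to M(m-1,0,0,1)\to\cdots\to M(0,0,0,m).
\end{align*}
Since $\fg_{-1}\otimes F(\lambda)$ is multiplicity free, a non-zero morphism of degree $1$ is determined up to a scalar by its source and target.

The graded dual $L^*$ of $L=E(5,10)$ is $I(1,0,0,0)$. The polynomial de Rham complex gives
\begin{equation}\label{eq:PL}
P(L^*)=\frac{(5-t^2)+t(10-10t^2+5t^4-t^6)}{(1-t^2)^5},\qquad\rk L^*=8 .
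\end{equation}

\begin{Lemma}\label{lem:Z}
The cokernel $Z$ of $\nabla_A:M(1,1,0,0)\to M(1,0,0,0)$ is a non-split extension $0\to\CC\sh2\to Z\to L^*\to0$.
\end{Lemma}

\begin{proof}
The image of $\nabla_A$ is generated by the vectors $(a\wedge b)\otimes a$ with $a,b\in V$. So in $Z$ the product $(a\wedge b)c$ is alternating in $a,b,c$. In $Z/\fg_{-2}Z$ we have
\[
(a\wedge b)(c\wedge d)e=-(c\wedge d)(a\wedge b)e .
\]
The left side is thus alternating in $c,d,e$ and in $a,b,e$, hence in all five vectors. But it changes sign under the even permutation exchanging $(a,b)$ with $(c,d)$, so it is zero. It follows that $Z$ is generated over $S(\fg_{-2})$ in degrees $0$ and $1$, and is a quotient of $S(V^*)\otimes(V\oplus\Lambda^3V)$.

In particular $\rk Z\le15$, and the kernel of $Z\to L^*$ has rank at most $7$. By Lemma~\ref{lem:rank}(a),(b), $L$ acts on this kernel trivially. The only $\fsl_5$-invariant in $S(V^*)\otimes(V\oplus\Lambda^3V)$, up to a scalar, is $\sum\partial_i\otimes x_i$. It is non-zero in $Z$, since $\fg_{-1}\otimes F(1,1,0,0)$ has no invariants. It is zero in $L^*$, since $\fg_0^*$ has none. The extension does not split because $V$ generates $Z$.
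\end{proof}

\begin{Theorem}\label{th:hom}
(a) There are non-zero morphisms $\nabla_4$, $\nabla_4'$ of degree $4$ and $\nabla_7$ of degree $7$, each going from the last term of one complex to the first term of the next, such that the sequences
\[
\cA_m\xrightarrow{\ \nabla_4\ }\cC_{m-3}\xrightarrow{\ \nabla'_4\ }\cB_m\quad(m\ge3),\qquad\qquad
\cA_2\xrightarrow{\ \nabla_7\ }\cB_2
\]
are exact.

(b) The complexes $\cA_0,\cA_1,\cB_0,\cB_1$, extended by zero, are exact except at the following terms:
\[
\begin{array}{c|ll|c|ll}
&\text{term}&\text{homology}&&\text{term}&\text{homology}\\ \hline
\cA_0& M(0,0,0,0)&\CC&\cB_0& M(0,0,2,0)&\CC\sh7\\
& M(0,1,0,0)& L^*\sh2&& M(0,0,1,0)& L^*\sh9\\ \hline
\cA_1& M(1,0,0,0)& Z&\cB_1& M(0,0,1,1)& Z\sh7\\
& M(1,1,0,0)& L^*\sh4&& M(0,0,0,1)& L^*\sh{11}
\end{array}
\]
\end{Theorem}

\begin{proof}
Let $X=Gr(2,V)\subset\PP(\Lambda^2V)$. Let $\cR$ be the tautological bundle of rank $2$, so that $\cO(-1)=\Lambda^2\cR$, and let $\cE=S^m\cR^*$. The left side of \eqref{eq:adm} equals
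\[
\Bigl(\sum_\alpha[\omega,d_\alpha]\cdot\theta_\alpha\Bigr)s+\sum_\alpha\theta_\alpha\,\bigl([\omega,d_\alpha]\cdot s\bigr).
\]
The first sum defines a $\fg_0$-map $\fg_1\to\fg_{-1}^*$ between non-isomorphic irreducible modules, so it vanishes. The value of the second sum at a point $\CC Q$ is that of $[\omega,Q]\cdot s$. By homogeneity we may take $Q=d_{12}$. Then $[\omega,Q]$ involves only $\partial_3,\partial_4,\partial_5$, so it kills $x_1$ and $x_2$. It therefore fixes the point and acts by zero on the fibres of $\cR$ and $\cE(n)$ there. Hence $\cE$ is admissible.

By Bott's theorem \cite{Bo}, the cohomology of $\cE(n)$ is found by putting the $\rho$-shifted $GL(V^*)$-weight $(m+n+4,\,n+3,\,2,1,0)$ in decreasing order. The non-zero groups are
\begin{equation}\label{eq:bott}
\begin{array}{ll}
H^6=F(m,-m-n-5,0,0)& (n\le-m-5),\\
H^3=F(-n-4,0,0,m+n+1)\quad& (-m-1\le n\le-4),\\
H^0=F(0,0,n,m)& (n\ge0).
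\end{array}
\end{equation}
The three rows consist of the terms of $\cA_m$, $\cC_{m-3}$ and $\cB_m$. They occupy the total degrees $\le1-m$, from $2-m$ to $-1$, and $\ge0$. For $m\ge2$ each total degree occurs once, and Corollary~\ref{cor:ss}(a) gives (a).

Let $m=0$ or $1$, and let $H_{m,k}$ be the homology of $\cA_m$ at $M(m,k,0,0)$, taken to be zero for $k<0$. By Corollary~\ref{cor:ss}(b), the homology of $\cB_m$ at $M(0,0,n,m)$ is $H_{m,2-m-n}\sh7$, and $H_{m,k}=0$ for $k>2-m$. The map $\nabla_B$ is injective on $M(0,0,0,0)=U$, since $u\fg_{-1}=0$ implies $u\fg_{-2}=0$. So $H_{0,2}=0$ as well. We know that $H_{0,0}=\CC$ and $H_{1,0}=Z$, and it remains to find $H_{0,1}$ and $H_{1,1}$.

Weyl's dimension formula gives
\[
\dim F(m,k,0,0)=\frac{m+1}{4}\binom{k+3}3\binom{m+k+4}3 .
\]
So $\sum_k s^k\dim F(m,k,0,0)$ equals $(1+3s+s^2)/(1-s)^7$ for $m=0$ and $5(1+s)/(1-s)^7$ for $m=1$. Using $P(U)=(1+t)^{10}/(1-t^2)^5$ and \eqref{eq:PL}, we get
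\begin{align*}
1-tP(H_{0,1})&=\frac{(1-3t+t^2)(1+t)^3}{(1-t^2)^5}=1-t^3P(L^*),\\
P(Z)-tP(H_{1,1})&=\frac{5(1-t)(1+t)^3}{(1-t^2)^5}=t^2+(1-t^5)P(L^*).
\end{align*}
By Lemma~\ref{lem:Z}, $P(H_{m,1})=t^{2m+2}P(L^*)$ in both cases. The lowest component of $H_{m,1}$ thus has degree $d=2m+2$ and dimension $5$. A central element $\zeta\in SL_5$ acts on it by $\zeta^{2d+m+2}=\zeta$, so this component is isomorphic to $V$. It is killed by $L_+$, hence generates a submodule with quotient $L^*\sh d$. Comparing dimensions, we conclude that $H_{m,1}\simeq L^*\sh d$.
\end{proof}

The last entry of the table yields the morphism of degree $11$,
\[
\nabla_{11}:M(1,0,0,0)\to L^*\simeq\Ker\nabla_B\subset M(0,0,0,1).
\]
The complex $\cA_1\xrightarrow{\nabla_{11}}\cB_1$ of \cite{CCK1} therefore has homology $L^*\sh4$ at $M(1,1,0,0)$, $\CC\sh2$ at $M(1,0,0,0)$, $Z\sh7$ at $M(0,0,1,1)$, and zero elsewhere.

To pass to composition series we need the list of all morphisms.

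\begin{Theorem}[\cite{CCK1}]\label{th:CCK510}
Up to scalars, the non-zero morphisms of positive degree between generalized Verma modules are $\nabla_A$, $\nabla_B$, $\nabla_C$, $\nabla_4$, $\nabla'_4$, $\nabla_7$, $\nabla_{11}$ and the composites $(m\ge1)$
\[
\begin{array}{rl}
\nabla_C\nabla_A:& M(m,1,0,0)\to M(m-1,0,0,1),\\
\nabla_B\nabla_C:& M(1,0,0,m-1)\to M(0,0,1,m),\\
\nabla_B\nabla_A:& M(0,1,0,0)\to M(0,0,1,0),\\
\nabla_B\nabla_C\nabla_A:& M(1,1,0,0)\to M(0,0,1,1),\\
\nabla_B\nabla_4:& M(3,0,0,0)\to M(0,0,1,0),\\
\nabla'_4\nabla_A:& M(0,1,0,0)\to M(0,0,0,3).
\end{array}
\]
In particular, $M(\lambda)$ is degenerate exactly when $\lambda$ has the form $(m,n,0,0)$, $(m,0,0,n)$ or $(0,0,m,n)$ with $m,n\ge0$.
\end{Theorem}

In the next theorem $(\mu)_d$ stands for $I(\mu)\sh d$, and $\CC_d$ for $\CC\sh d$.

\begin{Theorem}\label{th:JH}
Every degenerate module $M(\lambda)$ has a composition series whose factors, from top to bottom, are $I(\lambda)$ followed by:
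\[
\begin{array}{ll|l}
\lambda&&\text{further factors}\\ \hline
(m,n,0,0)& n\ge2&(m,n+1,0,0)_1\\
(m,1,0,0)& m\ge2&(m+3,0,0,0)_3,\ (m,2,0,0)_1\\
(1,1,0,0)&&(1,0,0,0)_9,\ (4,0,0,0)_3,\ (1,0,0,0)_4,\ (1,2,0,0)_1\\
(0,1,0,0)&&(3,0,0,0)_3,\ (1,0,0,0)_2,\ (0,2,0,0)_1\\ \hline
(m,0,0,0)& m\ne1&(m,1,0,0)_1,\ (m+3,0,0,0)_4\\
(1,0,0,0)&&\CC_2,\ (1,1,0,0)_1,\ (1,0,0,0)_{10},\ (4,0,0,0)_4\\ \hline
(m,0,0,n)& m,n\ge2&(m+1,0,0,n-1)_1\\
(m,0,0,1)& m\ge2&(m+1,0,0,0)_1,\ (m+1,1,0,0)_2\\
(1,0,0,n)& n\ge3&(0,0,0,n-2)_3,\ (2,0,0,n-1)_1\\
(1,0,0,2)&&\CC_3,\ (0,1,0,0)_4,\ (2,0,0,1)_1\\
(1,0,0,1)&&(2,0,0,0)_6,\ (2,0,0,0)_1,\ (2,1,0,0)_2\\ \hline
(0,0,0,n)& n\ge4&(1,0,0,n-1)_1,\ (0,0,0,n-3)_4\\
(0,0,0,3)&&(1,0,0,2)_1,\ \CC_4,\ (0,1,0,0)_5\\
(0,0,0,2)&&(1,0,0,1)_1,\ (2,0,0,0)_7\\
(0,0,0,1)&&(1,0,0,0)_1,\ \CC_3,\ (1,1,0,0)_2,\ (1,0,0,0)_{11}\\ \hline
(0,0,1,n)& n\ge2&(0,0,0,n)_1,\ (1,0,0,n-1)_2\\
(0,0,1,1)&&(1,0,0,0)_7,\ \CC_9,\ (0,0,0,1)_1,\ (1,0,0,0)_2,\ \CC_4,\ (1,1,0,0)_3\\
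(0,0,1,0)&&(1,0,0,0)_9,\ \CC_1,\ (0,1,0,0)_2,\ (3,0,0,0)_5\\
(0,0,2,0)&&\CC_7,\ (0,0,1,0)_1\\
(0,0,m,n)&\text{all others}&(0,0,m-1,n)_1
\end{array}
\]
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:CCK510} and Lemma~\ref{lem:irr}, the following morphisms have irreducible images:
\begin{enumerate}
\item[(i)] $\nabla_A$ on $M(m,n,0,0)$ for $n\ge2$; $\nabla_C$ on $M(m,0,0,n)$ for $m\ge2$, $n\ge1$; $\nabla_B$ on $M(0,0,m,n)$ for $m\ge1$;
\item[(ii)] $\nabla_4$; $\nabla_7$; $\nabla'_4$ on $M(0,0,0,n)$ for $n\ge1$;
\item[(iii)] $\nabla_C\nabla_A$ on $M(m,1,0,0)$ for $m\ge2$; $\nabla_B\nabla_C$ on $M(1,0,0,n)$ for $n\ge1$; $\nabla_B\nabla_C\nabla_A$; $\nabla'_4\nabla_A$.
\end{enumerate}
We use Theorem~\ref{th:hom} throughout, and we begin with the modules that belong to more than one complex.

Let $M=M(m,0,0,0)$ with $m\ge2$. The quotient $M/\im\nabla_A$ is the image of $M$ under $\nabla_4$ or $\nabla_7$, so it is irreducible. Thus $\im\nabla_A$ is the maximal submodule, and
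\[
M\supset\im\nabla_A\supset\Ker\nabla_C=\im\nabla_4\supset0 .
\]
The middle quotient is the image of $\nabla_C\nabla_A$. By (ii) and (iii), this is a composition series. For $m=0$ the submodule $\im\nabla_A$ has codimension one, and the same argument works with $\nabla'_4$ in place of $\nabla_C$.

Let $M=M(0,0,0,n)$ with $n\ge1$. By (ii), $\im\nabla_C=\Ker\nabla'_4$ is the maximal submodule, so
\[
M\supset\im\nabla_C\supset\Ker\nabla_B\supset0 .
\]
For $n\ge2$ the middle quotient is irreducible by (iii), and $\Ker\nabla_B$ is the image of $\nabla_7$ or $\nabla_4'$. This image is irreducible by (ii) unless $n=3$. For $n=3$ it is $(M(0,0,0,0)/\im\nabla_4)\sh4$, whose factors we have just found.

For $n=1$ we refine the chain to
\[
M(0,0,0,1)\supset\im\nabla_C\supset\im\nabla_C\nabla_A\supset\Ker\nabla_B\supset0 .
\]
In $M(1,0,0,0)$ the submodule $\Ker\nabla_C=\im\nabla_4\simeq I(4,0,0,0)\sh4$ maps to zero in $Z$, by Lemma~\ref{lem:Z}. Hence the second quotient of the chain is $Z\sh1$. The module $\Ker\nabla_B\simeq L^*\sh{11}$ is not a composition factor of $Z\sh1$, which proves the third inclusion. The third quotient is the image of $\nabla_B\nabla_C\nabla_A$ and is irreducible by (iii). This gives the row $(0,0,0,1)$. It also gives the row $(1,0,0,0)$, since $\nabla_C$ maps $M(1,0,0,0)/\im\nabla_4$ isomorphically onto the second term of the chain.

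Any other degenerate module $M(\lambda)$ is an inner term of exactly one of the complexes $\cA_m$, $\cB_m$, $\cC_m$. It has a filtration whose quotients are the image of the outgoing arrow, the homology, and the image of the incoming arrow. The homology is known. The images are irreducible by (i), except for those of the arrows that begin or end at a module treated above. These are
\begin{gather*}
\im\nabla_A\subset M(m,0,0,0),\qquad M(m,0,0,0)/\Ker\nabla_C,\\
\im\nabla_C\subset M(0,0,0,n),\qquad M(0,0,0,n)/\Ker\nabla_B,
\end{gather*}
where $\Ker\nabla_B=0$ for $n=0$. Each of them is a segment of one of the chains just constructed. Joining the segments gives the remaining rows.
\end{proof}

Finally, we write down the characters. Let $\varepsilon_1,\dots,\varepsilon_5$ be the weights of $V$ and $\rho$ the half-sum of the positive roots of $\fsl_5$. To a degenerate weight $\lambda$ we attach a weight $\beta$ of $\fg_{-1}$:
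\[
\beta=\begin{cases}
\varepsilon_1+\varepsilon_2&\text{if }\lambda=(m,n,0,0),\\
\varepsilon_1+\varepsilon_5&\text{if }\lambda=(m,0,0,n),\ n\ge1,\\
\varepsilon_4+\varepsilon_5&\text{if }\lambda=(0,0,m,n),\ m\ge1.
\end{cases}
\]
With $w$ running over the Weyl group, put
\begin{equation}\label{eq:weyl}
K(\lambda)=\frac{\prod_{i<j}(1+te^{\varepsilon_i+\varepsilon_j})}{\prod_i(1-t^2e^{-\varepsilon_i})}\cdot
\frac{\sum_w\sgn(w)\,e^{w(\lambda+\rho)}(1+te^{w\beta})^{-1}}{\sum_w\sgn(w)\,e^{w\rho}} .
\end{equation}
This expression has the shape of the Bernstein--Leites formula for $\fsl(1|n)$ \cite{BL}.

\begin{Theorem}\label{th:ch}
For every degenerate weight $\lambda$ one has $\ch I(\lambda)=K(\lambda)$, with the following exceptions:
\begin{align*}
\ch I(m,1,0,0)&=K(m,1,0,0)-t^3K(m+3,0,0,0)\qquad(m\ge2),\\
\ch I(1,0,0,n)&=K(1,0,0,n)-t^3K(0,0,0,n-2)\qquad(n\ge3),\\
\ch I(0,0,0,0)&=1,\\
\ch I(1,0,0,0)&=\ch L^*=t^{-3}\bigl(1-K(0,0,0,0)\bigr),\\
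\ch I(0,1,0,0)&=K(0,1,0,0)-t^3K(3,0,0,0)-t^2\ch L^*,\\
\ch I(1,1,0,0)&=K(1,1,0,0)-t^3K(4,0,0,0)-(t^4+t^9)\ch L^*,\\
\ch I(1,0,0,1)&=K(1,0,0,1)-t^6K(2,0,0,0),\\
\ch I(1,0,0,2)&=K(1,0,0,2)-t^3-t^4\ch I(0,1,0,0),\\
\ch I(0,0,1,0)&=K(0,0,1,0)-t^6 .
\end{align*}
\end{Theorem}

\begin{proof}
Use \eqref{eq:bott} to write $F(\lambda)=H^i(X,\cE(n_0))$, where $\cE$ is a symmetric power of $\cR^*$ and $i=6,3,0$ in the three cases defining $\beta$. Replacing $n_0$ by $n_0-k$ in the corresponding line of \eqref{eq:bott} changes $\lambda$ to $\lambda+k\beta$. By Bott's theorem and the skew-symmetry of Weyl's numerator, for every $k$ we have
\[
\sum_j(-1)^{i+j}\ch H^j(X,\cE(n_0-k))=\frac{\sum_w\sgn(w)\,e^{w(\lambda+k\beta+\rho)}}{\sum_w\sgn(w)\,e^{w\rho}} .
\]
So \eqref{eq:weyl} coincides with \eqref{eq:K}. By Theorem~\ref{th:hom} and \eqref{eq:euler}, the difference $K(\lambda)-\ch J(F(\lambda))$ vanishes except in five cases:
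\[
\begin{array}{c|c|c|c|c}
(0,0,0,0)&(0,1,0,0)&(1,0,0,0)&(1,1,0,0)&(0,0,1,0)\\ \hline
1-t^3\ch L^*& t^2\ch L^*& t^2+(1-t^5)\ch L^*& t^4\ch L^*& t^6
\end{array}
\]
Here $J=0$ for $(0,0,0,0)$ and $(1,0,0,0)$. For $\lambda=(m,1,0,0)$, and for $\lambda=(1,0,0,n)$ with $n\ge1$, the module $J(F(\lambda))\sh1$ is the maximal submodule of $M(m,0,0,0)$ and of $M(0,0,0,n+1)$ respectively. Its factors are given by Theorem~\ref{th:JH}. In all other cases $J(F(\lambda))=I(\lambda)$, by (i) and (ii) in the proof of that theorem. The formulas follow.
\end{proof}

\end{document}
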